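\documentclass{amsart}

\usepackage{amsfonts,amssymb,amstext}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\sph}{{\mathbb{S}}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\nuh}{\nu_{H}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\tot}[1]{\big[\!\big[#1\big]\!\big]}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

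\numberwithin{equation}{section}

\begin{document}

\title[Embedded constant mean curvature surfaces in $\hh^1$]{Embedded surfaces with constant mean curvature \\ in the Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a compact, connected, embedded $C^2$ surface in the sub-Riemannian Heisenberg group $\hh^1$ whose mean curvature is constant outside the singular set is one of Pansu's spheres. Ritor\'e and Rosales obtained this conclusion for area-stationary surfaces, for which the characteristic curves must in addition be orthogonal to the singular curves. We need no condition along the singular set. The result fails for surfaces of class $C^{1,1}$.

The proof has two independent parts. First we show that a compact immersed $C^2$ surface with constant mean curvature $H$ is either a Pansu sphere, or a torus whose area and volume satisfy $A=2HV$. So, for immersed surfaces, stationarity can be replaced by the numerical condition $A\neq 2HV$. Then we prove an inequality of Heintze--Karcher type which gives $A>2HV$ for an embedded torus.
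\end{abstract}

\maketitle

\thispagestyle{empty}

\section{\textbf{Introduction}}
\label{sec:intro}

A classical theorem of A.~D.~Alexandrov \cite{alexandrov} says that a compact, connected surface embedded in $\rr^3$ with constant mean curvature is a round sphere. In this paper we prove the same statement in the \emph{Heisenberg group} $\hh^1$ with its sub-Riemannian structure. The role of the round spheres is played by the surfaces $\sph_\la$, $\la>0$, which P.~Pansu \cite{pansu} proposed as solutions of the isoperimetric problem.

To explain the question we need a few notions, which are reviewed in Section~\ref{sec:preliminaries}. The \emph{singular set} $\Sg_0$ of a surface $\Sg$ in $\hh^1$ is formed by the points where the tangent plane is horizontal. Its complement is foliated by horizontal curves, the \emph{characteristic curves}, and the \emph{mean curvature} $H$ is defined only on this complement. J.-H.~Cheng, J.-F.~Hwang, A.~Malchiodi and P.~Yang \cite{chmy} proved that the singular set of a $C^2$ surface with constant mean curvature consists of isolated points and curves, and that such a surface, if compact and oriented, has genus at most one.

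M.~Ritor\'e and C.~Rosales \cite{rr} showed that constant mean curvature is not enough for a surface to be a critical point of the area under a volume constraint. One also needs the characteristic curves to be \emph{orthogonal} to the singular curves. Under both conditions they proved that a compact, connected, immersed $C^2$ surface is congruent with a sphere $\sph_H$ \cite[Theorem~6.10]{rr}, and they deduced Pansu's conjecture for $C^2$ sets. Orthogonality is central to their argument, since it forces the singular curves to be geodesics, which never close up. It does not follow from embeddedness: there are complete embedded $C^2$ cylinders with constant mean curvature in which the two families of curves meet at any prescribed angle, see Example~\ref{ex:cylinders}.

Later uniqueness results for the spheres $\sph_\la$ in $\hh^1$ concern minimizers. R.~Monti and M.~Rickly \cite{montirickly} settled Pansu's conjecture for convex sets. Recently W.-C.~Chen, W.-T.~Kao and C.-K.~Lien have posted a proof of the full conjecture in $\hh^1$ \cite{ckl1} and in $\hh^n$ \cite{ckl2}, and a classification of the stable $C^2$ boundaries of bounded sets in $\hh^n$, $n\geq 2$ \cite{ckl3}. Their arguments use the second variation of area. Without variational assumptions, the local structure of constant mean curvature surfaces has been studied through a Codazzi-like equation in \cite{chmy2}, and by H.-L.~Chiu, S.-H.~Lai and H.-F.~Liu in \cite{cl} and \cite{cll}. These works do not rule out embedded tori with constant mean curvature.

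Our main result, Theorem~\ref{th:alexandrov}, rules them out: \emph{every compact, connected, embedded $C^2$ surface in $\hh^1$ with constant mean curvature outside its singular set is congruent with a sphere $\sph_\la$}. The regularity assumption cannot be lowered to $C^{1,1}$, as we show in Example~\ref{ex:tori}.

We now outline the proof and the organization of the paper.

In Section~\ref{sec:strips} we describe a compact surface with constant mean curvature which is not a sphere. It is a torus made of a cycle of \emph{strips} of characteristic curves, separated by closed singular curves. All the strips carry a common transverse parameter, in terms of which the motion of each strip is determined by its own width and the widths of its two neighbors (Proposition~\ref{prop:strips}).

In Section~\ref{sec:minkowski} we deduce that the area and the volume of any such torus, embedded or not, satisfy
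\[
A=2HV.
\]
This differs from the Minkowski formula $3A=8HV$, which is proved in \cite{rr} for stationary surfaces and holds for the spheres. Hence the theorem of Ritor\'e and Rosales remains true for immersed surfaces if one only asks for stationarity with respect to a single variation, the one given by the dilations (Corollary~\ref{cor:immersed}).

In Section~\ref{sec:hk} we show that an embedded torus would satisfy $A>2HV$. The plan of confronting a Minkowski formula with the inequality of E.~Heintze and H.~Karcher \cite{hk} is due to A.~Ros \cite{ros}, and we follow S.~Montiel and A.~Ros \cite{montielros} in covering the enclosed region by the centers of inscribed balls. The difficulty in $\hh^1$ is that the Jacobian of the resulting map contains a second derivative transverse to the characteristic curves, about which the mean curvature says nothing. We replace the balls by a special family of rotationally symmetric bodies, inscribed in the cylinders of Example~\ref{ex:cylinders}. For these bodies the transverse term can be estimated by a second difference along the cycle of strips, whose sum is zero. The largest body in the family is bounded by a Pansu sphere, and for it our map is the center map used in \cite{ckl1} and \cite{ckl3}.

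The two results are put together in Section~\ref{sec:alexandrov}. For surfaces with self-intersections we prove only the alternative in Corollary~\ref{cor:immersed}; the existence of immersed tori is not discussed here.

\section{\textbf{Preliminaries}}
\label{sec:preliminaries}

We use the normalizations of \cite{rr}. For $z,z'\in\cc$ we put $\escpr{z,z'}:=\text{Re}(\overline{z}z')$ and $z\times z':=\text{Im}(\overline{z}z')$. The group $\hh^1$ is $\cc\times\rr$ with the product
\[
[z,t]*[z',t']:=[z+z',\,t+t'-z\times z'],\qquad (z=x+iy).
\]
The left invariant fields $X=\ptl_x+y\,\ptl_t$, $Y=\ptl_y-x\,\ptl_t$ and $T=\ptl_t$ are declared orthonormal. The associated volume is the Lebesgue measure. The \emph{horizontal distribution} is the kernel of
\[
\omega:=dt+z\times dz,
\]
and we identify the horizontal vector $aX+bY$ with $a+ib$. Thus a tangent vector has horizontal part $dz$ and $T$-component $\omega$. If $p_1=[z_1,t_1]$ and $p_2=[z_2,t_2]$ are $C^1$ curves, then
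\begin{equation}
\label{eq:leibniz}
\omega\big((p_1*p_2)^{\displaystyle\cdot}\big)=\omega(\dot p_1)+\omega(\dot p_2)+2\,z_2\times\dot z_1.
\end{equation}

Let $\Sg$ be an oriented immersed $C^2$ surface with unit normal $N$, and let $N_H$ be the horizontal part of $N$. The singular set is $\Sg_0=\{N_H=0\}$. On the \emph{regular set} $\Sg-\Sg_0$ we define $\nuh:=N_H/|N_H|$ and the mean curvature $H:=-\frac12\divv_\Sg\nuh$. The characteristic curves are the maximal integral curves of the $C^1$ tangent field $Z:=i\nuh$. We say that $\Sg$ has \emph{constant mean curvature} if $H$ is constant on $\Sg-\Sg_0$. For compact $\Sg$, the area and the volume are
\[
A:=\int_\Sg|N_H|\,d\Sg,\qquad V:=-\int_\Sg t\,\escpr{N,T}\,d\Sg,
\]
where $d\Sg$ is the Riemannian area element. By Stokes' theorem the field $tT$ in the second integral can be replaced by any smooth field of divergence one. If $\Sg$ bounds a region $\Om$ and $N$ is the inner normal, then $V$ is the volume of $\Om$. The dilation $[z,t]\mapsto[rz,r^2t]$ multiplies $A$, $V$ and $H$ by $r^3$, $r^4$ and $r^{-1}$.

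The sphere $\sph_\la$ is the union of the horizontal lifts, starting at the origin, of the clockwise circles of radius $1/(2\la)$ through $0$, each traversed once. It has mean curvature $\la$ for the inner normal, and it satisfies $3A=8\la V$ \cite[\S 4 and \S 7]{rr}.

We shall use the following known facts.

\begin{theorem}
\label{th:known}
Let $\Sg$ be an oriented immersed $C^2$ surface with constant mean curvature $H$.
\begin{itemize}
\item[(i)] $($\cite[\S 2]{chmy}, \cite[\S 4]{rr}$)$ The projection to $\cc$ of a characteristic curve has velocity $i\nuh$ and acceleration $2H\nuh$.
\item[(ii)] $($\cite[Theorem~B, Proposition~3.5 and Corollary~3.6]{chmy}$)$ Near a non-isolated singular point, $\Sg_0$ is a regular $C^1$ curve. At each point of this curve, $\nuh$ has opposite limits from the two sides, and exactly one characteristic curve arrives from each side.
\item[(iii)] $($\cite[Theorem~6.1]{rr}$)$ If $\Sg$ is complete and connected, $H\neq 0$, and $\Sg_0$ has an isolated point, then $\Sg$ is congruent with $\sph_{|H|}$.
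\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:sign}
Suppose that $\Sg$ is compact. A point where $|z|$ attains its maximum is regular, because the tangent plane there contains $T$. By (i), the vector $2H\nuh$ at this point is non-zero and points towards the $t$-axis. Hence $H\neq 0$, and $H>0$ if $\Sg$ is embedded and $N$ is the inner normal. So we may always choose $N$ with $H>0$, and reduce to $H=1$ by a dilation.
\end{remark}

Near a singular point $\Sg$ is a graph $t=g(z)$. Put $\xi:=\nabla g+iz$. Then $\omega=\escpr{\xi,dz}$ on $\Sg$, the vector $T-\xi$ is normal to $\Sg$, and $\Sg_0=\{\xi=0\}$. As the Hessian of $g$ is symmetric, we have
\begin{equation}
\label{eq:curl}
\escpr{d\xi(e),ie}-\escpr{d\xi(ie),e}=2\quad\text{for } |e|=1,\qquad \det d\xi=\det\nabla^2g+1.
\end{equation}
At a non-isolated singular point $d\xi$ vanishes on the tangent to the singular curve. There $d\xi$ has rank one and
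\begin{equation}
\label{eq:saddle}
\det\nabla^2g=-1.
\end{equation}

\section{\textbf{Strips of characteristic curves}}
\label{sec:strips}

By Theorem~\ref{th:known}~(i), when $H=1$ every characteristic curve is an arc of a left translate of the horizontal helix
\[
h(s):=[e^{is}/2,\,-s/4],\qquad s\in\rr,
\]
and $\nuh=-e^{is}$ along it. Given a $C^1$ curve $\beta(\eps)$ in $\hh^1$ with projection $c(\eps)\in\cc$, we consider the family of helices
\begin{equation}
\label{eq:F}
F(\eps,s):=\beta(\eps)*h(s).
\end{equation}
Put $\ka:=\omega(\dot\beta)$ and $w:=\omega(F_\eps)$. From \eqref{eq:leibniz} we get
\begin{equation}
\label{eq:w}
w=\ka+e^{is}\times\dot c,\qquad \dot c=\big(-w_s+i\,(w-\ka)\big)\,e^{is},\qquad w_{ss}=\ka-w.
\end{equation}
Since $F_s=ie^{is}/2$ and $F_\eps=\dot c+wT$, the vector
\begin{equation}
\label{eq:normal}
w\,e^{is}+w_s\,T
\end{equation}
is normal to $F$, and its length is $2\,|F_\eps\wedge F_s|$. At a zero of $w$ we have $w_s^2=|\dot c|^2-\ka^2$. In particular, $w_s$ takes opposite values at two consecutive simple zeros.

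\begin{lemma}
\label{lem:ends}
Let $\Sg$ be a compact oriented immersed $C^2$ surface with $H=1$ and without isolated singular points. Any characteristic curve belongs to a family \eqref{eq:F} of characteristic curves, in which $s$ runs between two consecutive simple zeros of $w$, and $\beta$ is a $C^2$ curve with $|\dot c|^2-\ka^2=1$. The map $F$ extends to these zeros as an immersion into $\Sg$, and sends them to $\Sg_0$.
\end{lemma}

\begin{proof}
Flow along $Z$ a short $C^1$ curve transverse to the given characteristic curve. This gives a local $C^1$ diffeomorphism into $\Sg-\Sg_0$ of the form \eqref{eq:F}, with $\beta$ of class $C^1$. As $F_s$ is horizontal and the tangent plane is not, $w\neq 0$. By \eqref{eq:normal},
\begin{equation}
\label{eq:ratio}
w_s/w=-\escpr{N,T}/|N_H|.
\end{equation}
Helices are unbounded and $\Sg$ is compact, so each characteristic curve has finite length and converges to singular points at both ends. There \eqref{eq:ratio} blows up, and so $w$ vanishes.

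Let $d\geq 1$ be the order of one of these zeros, and write $\Sg$ as a graph near the corresponding point. Along the curve we have $\xi=-(w/w_s)\,e^{is}$. Differentiating at the endpoint we obtain $d\xi(ie^{is})=-(2/d)\,e^{is}$. Since $d\xi$ has rank one, its image is spanned by $e^{is}$, and \eqref{eq:curl} gives $d=1$.

Therefore $|\dot c|^2-\ka^2>0$, and a $C^1$ change of parameter makes this quantity equal to one. The right-hand side of \eqref{eq:ratio} is a $C^1$ function on $\Sg-\Sg_0$. Integrating in $s$, we see that $w(\eps,s)/w(\eps,s_0)$ is $C^1$. Three values of $s$ determine $(\ka,\dot c)$ linearly from $w$, so the direction of $(\ka,\dot c)$ is $C^1$. By the normalization, $\beta$ is $C^2$, and the zeros of $w$ are $C^1$ functions of $\eps$. Finally, the map into $\Sg$ extends continuously to the zeros because $|F_s|=1/2$, and the extension is an immersion because \eqref{eq:normal} does not vanish there.
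\end{proof}

\begin{proposition}
\label{prop:strips}
Let $\Sg$ be as in Lemma~\ref{lem:ends} and connected. Then $\Sg$ is a torus, and $\Sg_0$ consists of closed curves $\Ga_1,\ldots,\Ga_n$ which cut $\Sg$ into a cycle of $n$ strips. The $j$-th strip joins $\Ga_{j-1}$ to $\Ga_j$ and is parameterized by
\[
\beta_j(\ell)*h(s),\qquad s\text{ between } s_j^-(\ell)\text{ and } s_j^+(\ell),
\]
where $s_j^-$ corresponds to $\Ga_{j-1}$ and $s_j^+$ to $\Ga_j$. The parameter $\ell\in\rr$ is common to all the strips, it traverses each of them once over any interval of a fixed length $L$, and going around the cycle shifts it by a constant. Moreover:
\begin{itemize}
\item[(i)] $w_s=1$ at $s_j^-$ and $w_s=-1$ at $s_j^+$. The sign $\sigma_j$ of $w$ on the $j$-th strip is the sign of $s_j^+-s_j^-$, and $\sigma_{j+1}=-\sigma_j$.
\item[(ii)] The unit vectors $e_j:=e^{is_j^+}=-e^{is_{j+1}^-}$ satisfy
\begin{equation}
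\label{eq:polygon}
c_{j+1}-c_j=e_j,\qquad \dot c_j=(1-i\ka_j)\,e_j=(1+i\ka_j)\,e_{j-1}.
\end{equation}
\item[(iii)] $\dot s_j^+=\dot s_{j+1}^-=\ka_j+\ka_{j+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends} and Theorem~\ref{th:known}~(ii), $\Sg_0$ is a non-empty finite union of closed curves. They are two-sided since $\Sg$ is oriented. Fix a singular curve and one of its sides. From each of its points exactly one characteristic curve leaves on that side. By Lemma~\ref{lem:ends}, passing to the other endpoint is a local $C^1$ diffeomorphism into $\Sg_0$. It is a diffeomorphism onto a singular curve, since we can follow the same characteristic curves backwards. These characteristic curves form a strip, and each regular point lies in exactly one strip. Each strip has two ends and each singular curve has two sides. As $\Sg$ is connected and oriented, the strips form a cycle and $\Sg$ is a torus.

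Transport a parameter of one singular curve to the others along the strips. Let $z_j$ be the projection of $\Ga_j$, and let $e_j$ be the limit of $-\nuh$ at $\Ga_j$ from the $j$-th strip. The limit from the next strip is $-e_j$. Thus $e^{is_j^+}=e_j=-e^{is^-_{j+1}}$ and
\begin{equation}
\label{eq:mid}
z_j=c_j+e_j/2=c_{j+1}-e_j/2.
\end{equation}
By \eqref{eq:w} and \eqref{eq:mid}, on the $j$-th strip $w_s$ equals $-\escpr{\dot z_j,e_j}$ at $s_j^+$ and $\escpr{\dot z_{j-1},e_{j-1}}$ at $s_j^-$. These values are opposite and non-zero. Hence the forms $\escpr{dz_j,e_j}$ correspond to each other along the strips, and we define $\ell$ by $d\ell=\escpr{dz_j,e_j}$. This gives the assertions on $\ell$ and the values of $w_s$ in (i), which determine the sign of $w$. As $\nuh=-e^{is}$, the normal $N$ is a positive multiple of $-\sigma_j\,(we^{is}+w_sT)$. So on $\Ga_j$ we have $N=\sigma_jT=-\sigma_{j+1}T$, and (i) is proved.

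Statement (ii) follows from \eqref{eq:mid} and from \eqref{eq:w} evaluated at $s_j^\pm$. Finally $\dot e_j=\dot c_{j+1}-\dot c_j=i\,(\ka_j+\ka_{j+1})\,e_j$, which is (iii).
\end{proof}

\begin{remark}
Equations \eqref{eq:polygon} say that the points $c_j$ form an equilateral polygon which moves by the flow associated with the semi-discrete modified KdV equation, see \cite{ds}, \cite{hoku} and \cite{ikmo}. We will not use the integrability of this flow.
\end{remark}

For a quantity $f_j(\ell)$ attached to the strips we write
\[
\tot{f_j}:=\sum_{j=1}^n\int_0^L f_j(\ell)\,d\ell.
\]
By Proposition~\ref{prop:strips} we have $\tot{f_{j+1}}=\tot{f_j}$, and $\tot{\dot f_j}=0$ if $f_j$ is $C^1$.

\begin{example}[Cylinders $\mathcal{C}_a$]
\label{ex:cylinders}
Given $a\in(0,\pi)$, consider the strip \eqref{eq:F} with
\[
\beta(\ell)=[-\ell/\sin a,\,0]*[-\tfrac i2\cos a,\,0],\qquad |s-\pi/2|\leq a.
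\]
Here $\ka=-\cot a$, $w=(\sin s-\cos a)/\sin a$ and $|\dot c|^2-\ka^2=1$. The strip is invariant under the left translations by points of the $x$-axis, whose orbits are labeled by $y$ and $f:=t+xy$. In the $(y,f)$-plane it becomes the arc
\begin{equation}
\label{eq:profile}
y=\tfrac12\,(\sin s-\cos a),\qquad df=-y\sin s\,ds.
\end{equation}
This arc is simple, because $\int_0^r(\cos s-\cos a)\cos s\,ds>0$ for $0<r\leq a$. It lies in $\{y\geq 0\}$ and ends on $\{y=0\}$, where $df/dy=-2y\tan s$ vanishes. So the strip and its rotation by the angle $\pi$ about the $t$-axis form a complete embedded $C^2$ cylinder $\mathcal{C}_a$ with $H=1$. Its characteristic curves meet its two singular lines at the angle $a$. Only $\mathcal{C}_{\pi/2}$ is stationary; it is the cylinder of \cite[Example~6.6]{rr}. For later use we compute
\begin{equation}
\label{eq:ydf}
\Big|\int y\,df\,\Big|=\frac14\int_{-a}^a(\cos s-\cos a)^2\cos s\,ds=\frac{\sin a-a\cos a}{2}-\frac{\sin^3a}{6}.
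\end{equation}
\end{example}

\section{\textbf{Minkowski formula for tori}}
\label{sec:minkowski}

The relations in Proposition~\ref{prop:strips} allow us to compute the volume of a torus from its area.

\begin{theorem}[Minkowski formula for tori]
\label{th:minkowski}
Let $\Sg$ be a compact, connected, oriented, immersed $C^2$ surface in $\hh^1$ with constant mean curvature $H>0$ and without isolated singular points. Then
\[
A=2HV.
\]
\end{theorem}

\begin{proof}
We may assume $H=1$. Below, $\int$ is the oriented integral from $s_j^-$ to $s_j^+$, we put $\Delta_j:=s_j^+-s_j^-$, and $[z,t]$ is the point $\beta_j(\ell)*h(s)$, so that $z=c_j+e^{is}/2$. By \eqref{eq:normal} and Proposition~\ref{prop:strips}~(i),
\begin{equation}
\label{eq:AV}
2A=\tot{\textstyle\int w\,ds},\qquad 2V=\tot{\textstyle\int t\,w_s\,ds}.
\end{equation}

We start with the area. From the definition of $w$ and \eqref{eq:w},
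\[
w=t_\ell+z\times\dot c_j=t_\ell+c_j\times\dot c_j-\tfrac12\,w_{ss}.
\]
Let $t_j(\ell)$ be the height of $\Ga_j$. Since $\dot s_j^-=\dot s_{j-1}^+$, we have
\[
\int t_\ell\,ds=\frac{d}{d\ell}\int t\,ds-t_j\,\dot s_j^++t_{j-1}\,\dot s_{j-1}^+,
\]
and so $\tot{\int t_\ell\,ds}=0$. As $\int w_{ss}\,ds=-2$, we get
\begin{equation}
\label{eq:area2}
2A=\tot{(c_j\times\dot c_j)\,\Delta_j+1}.
\end{equation}

For the volume we integrate by parts. The function $w$ vanishes at $s_j^\pm$, and $t_s=-z\times z_s=-\frac14-\frac12\escpr{c_j,e^{is}}$. Hence
\begin{equation}
\label{eq:vol2}
2V=\frac A2+\frac12\,\tot{\escpr{c_j,\textstyle\int w\,e^{is}\,ds}}.
\end{equation}
Integrating the second identity in \eqref{eq:w} with respect to $s$, we find
\[
\Delta_j\,\dot c_j=2i\int w\,e^{is}\,ds-\ka_j\,(e_j+e_{j-1}).
\]
By \eqref{eq:polygon} we have $i\ka_j\,(e_j+e_{j-1})=e_j-e_{j-1}$. Therefore
\[
2\,\escpr{c_j,\textstyle\int w\,e^{is}\,ds}=(c_j\times\dot c_j)\,\Delta_j-\escpr{c_j,e_j-e_{j-1}}.
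\]
Summation by parts gives $-\tot{\escpr{c_j,e_j-e_{j-1}}}=\tot{\escpr{c_{j+1}-c_j,e_j}}=\tot{1}$. Comparing with \eqref{eq:area2}, the last term in \eqref{eq:vol2} equals $A/2$. Thus $2V=A$.
\end{proof}

Together with Theorem~\ref{th:known}~(iii) and Proposition~\ref{prop:strips}, this yields

\begin{corollary}
\label{cor:immersed}
Let $\Sg$ be a compact, connected, oriented, immersed $C^2$ surface in $\hh^1$ with constant mean curvature $H>0$. Then either $\Sg$ is congruent with $\sph_H$ and $3A=8HV$, or $\Sg$ is a torus and $A=2HV$.
\end{corollary}

The derivative of $A-2HV$ along the dilations is $3A-8HV$, which equals $-A$ in the second case. So $\Sg$ is a sphere as soon as this one derivative vanishes. In particular we recover \cite[Theorem~6.10]{rr}.

\section{\textbf{A Heintze--Karcher type inequality}}
\label{sec:hk}

Throughout this section $\Sg$ is a compact, connected, \emph{embedded} $C^2$ surface with $H=1$ and without isolated singular points. It bounds an open region $\Om$, and $N$ is the inner normal by Remark~\ref{rem:sign}. We put
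\[
K_j:=\sigma_j\ka_j,\qquad a_j:=\tfrac12\,|s_j^+-s_j^-|\in(0,\pi).
\]

We first introduce convenient coordinates on a strip. If $\sigma_j=-1$ we reverse the parameter $\ell$ on it. Dropping the index, we then have
\begin{equation}
\label{eq:wa}
w=\frac{\cos(s-s_0)-\cos a}{\sin a}>0\quad\text{for } s_1<s<s_2,\qquad \ka=K=-\cot a,
\end{equation}
where $s_1=s_0-a$ and $s_2=s_0+a$. By Proposition~\ref{prop:strips}~(iii), the velocities of the ends are $\dot s_1=K-K'$ and $\dot s_2=K-K''$, where $K'$ and $K''$ are $K_{j-1}$ and $K_{j+1}$ in some order. Equations \eqref{eq:AV} and \eqref{eq:wa} give
\begin{equation}
\label{eq:areaa}
A=\tot{1-a_j\cot a_j}.
\end{equation}
The vector $e^{is}+\alpha T$ is an outer normal to $\Om$, where
\begin{equation}
\label{eq:alpha}
\alpha:=\frac{w_s}{w}=\frac12\cot\frac{s-s_1}{2}+\frac12\cot\frac{s-s_2}{2}.
\end{equation}
This function decreases from $+\infty$ to $-\infty$ on $(s_1,s_2)$, so we can use $(\ell,\alpha)$ as coordinates. Let $u:=1+\alpha^2$. From $w_s^2+(w-K)^2=1+K^2$ we get $uw^2-2Kw=1$, and then
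\begin{equation}
\label{eq:wK}
w=\frac{K+\sqrt{K^2+u}}{u},\qquad 0<\frac{\ptl w}{\ptl K}<\frac2u,\qquad s_\alpha=\frac{-2}{u+w^{-2}}.
\end{equation}
Differentiating \eqref{eq:alpha} with $\alpha$ fixed we obtain
\begin{equation}
\label{eq:sl}
s_\ell=K-\la'K'-\la''K'',
\end{equation}
where $\la'$ and $\la''$ are positive, have sum one, and are proportional to $\sin^{-2}\frac{s-s_1}{2}$ and $\sin^{-2}\frac{s-s_2}{2}$. They are exchanged when $\alpha$ is replaced by $-\alpha$.

Next we define the bodies which will play the role of balls. For $q\in[0,1)$ and $|\psi|\leq\arccos\sqrt q$, let $k:=\cos\psi$ and
\begin{equation}
\label{eq:body}
\rho:=k-\frac qk,\qquad \tau:=\frac{\psi+\sin\psi\cos\psi}{2}-q^2\tan\psi,
\end{equation}
where the terms with $q$ are omitted if $q=0$. Then
\begin{equation}
\label{eq:bodyder}
\rho_\psi=-\Big(1+\frac{q}{k^2}\Big)\sin\psi,\qquad \tau_\psi=\rho\,\Big(k+\frac qk\Big).
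\end{equation}
Let $B_q$ be the compact body of revolution about the $t$-axis with profile $(|z|,t)=(\rho,\tau)$. It depends continuously on $q$, and it shrinks to the origin as $q\to 1$. Its boundary is smooth away from the two poles, where $\rho=0$. Since $d\tau/d\rho=-\rho\cot\psi$, the boundary is $C^1$ with horizontal tangent plane at the poles. The surface $\ptl B_0$ is a vertical translate of $\sph_1$, and near its poles $\tau=\pm\pi/4+O(\rho^3)$.

Away from the poles, an outer normal to $B_q$ at the point $[\rho\,e^{i(s+\psi)},\tau]$ is
\begin{equation}
\label{eq:bodynormal}
e^{is}+\alpha T,\qquad\text{where }\ \alpha=\frac{\sin\psi}{\rho}.
\end{equation}
Indeed, this vector is orthogonal to the parallels because $\alpha\rho^2=\rho\sin\psi$, and to the meridians because $k\rho_\psi+\alpha\tau_\psi=0$. For fixed $q$, equation \eqref{eq:bodynormal} defines $\psi$ as an odd function of $\alpha\in\rr$ with $\psi_\alpha>0$. Note that
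\begin{equation}
\label{eq:urho}
u\rho^2=\rho^2+\sin^2\psi=1-2q+q^2/k^2.
\end{equation}

For $p\in\Sg-\Sg_0$ with outer normal $e^{is}+\alpha T$, we take $\psi=\psi(\alpha,q)$ and define
\[
\Phi(p,q):=p*[\zeta,\tau]^{-1},\qquad \zeta:=\rho\,e^{i(s+\psi)}.
\]
This is the center of the only left translate of $B_q$ which has the same outer normal as $\Om$ at $p$.

\begin{lemma}
\label{lem:jacobian}
In the coordinates $(\ell,\alpha,q)$ the Jacobian of $\Phi$ is, up to a fixed sign, $W\jj$, where $W:=1+2q\alpha\tan\psi>0$ and
\begin{equation}
\label{eq:jac}
\jj:=-\frac D2\,\Big(\frac{q^2w}{k^2}+\frac{\rho^2}{w}\Big)+\frac{q\,\psi_\alpha}{k^2}\,\Big(G-\frac{q\rho}{k}\,s_\ell\Big),
\end{equation}
with $D:=s_\alpha+2\psi_\alpha$ and $G:=(2q-1)\,w+2\rho kK$.
\end{lemma}

\begin{proof}
On the surface we have $dz=e^{is}\,(-\alpha\,\omega+i\theta)$ for a real $1$-form $\theta$. The projection of $\Phi$ to $\cc$ is $z-\zeta$. Define real $1$-forms by
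\[
e^{-i(s+2\psi)}\,d(z-\zeta)=\eta_\Phi+i\theta_\Phi,\qquad\omega_\Phi:=\Phi^*\omega,
\]
so that $\Phi$ pulls back the volume form to $\eta_\Phi\wedge\theta_\Phi\wedge\omega_\Phi$. Apply \eqref{eq:leibniz} to $p=\Phi*[\zeta,\tau]$, and use $\zeta\times dz=\rho k\,\theta+\sin^2\psi\;\omega$. We obtain
\begin{align*}
\eta_\Phi&=-\alpha\cos2\psi\;\omega+\sin2\psi\;\theta-k\,d\rho-\rho\sin\psi\;d(s+\psi),\\
\theta_\Phi&=\alpha\sin2\psi\;\omega+\cos2\psi\;\theta+\sin\psi\;d\rho-\rho k\,d(s+\psi),\\
\omega_\Phi&=\cos2\psi\;\omega-2\rho k\,\theta+\rho^2\,d(s+\psi)-d\tau.
\end{align*}
As $\alpha\rho=\sin\psi$, it follows from \eqref{eq:body} and \eqref{eq:bodyder} that
\[
\eta_\Phi+\alpha\,\omega_\Phi=-k\,d\rho-\alpha\,d\tau=W\,dq.
\]
So it suffices to show that $(\theta_\Phi\wedge\omega_\Phi)(\ptl_\ell,\ptl_\alpha)=\jj$. With $q$ fixed, \eqref{eq:bodyder} gives
\begin{equation}
\label{eq:forms}
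\begin{split}
\theta_\Phi&=\alpha\sin2\psi\;\omega+\cos2\psi\;\theta-\rho k\,ds-(1-2q+q/k^2)\,d\psi,\\
\omega_\Phi&=\cos2\psi\;\omega-2\rho k\,\theta+\rho^2\,ds-(2q\rho/k)\,d\psi.
\end{split}
\end{equation}
On a strip we have $\omega=w\,d\ell$ and $\theta=(w-K)\,d\ell+ds/2$, by \eqref{eq:w}. Since $\rho k=k^2-q$, we get
\begin{align*}
\theta_\Phi&=U\,d\ell+(q-\tfrac12)\,d(s+2\psi)-(q/k^2)\,d\psi,\\
\omega_\Phi&=G\,d\ell-(q\rho/k)\,d(s+2\psi),
\end{align*}
where $U:=\alpha w\sin2\psi+(w-K)\cos2\psi$. Hence
\[
(\theta_\Phi\wedge\omega_\Phi)(\ptl_\ell,\ptl_\alpha)=-D\,\Big(\frac{q\rho}{k}\,U+\big(q-\tfrac12\big)\,G\Big)+\frac{q\,\psi_\alpha}{k^2}\,\Big(G-\frac{q\rho}{k}\,s_\ell\Big).
\]
Finally, using $K=(uw-w^{-1})/2$ and \eqref{eq:urho},
\[
\frac{q\rho}{k}\,U+\big(q-\tfrac12\big)\,G=\Big(\frac12-q+\frac{q^2}{k^2}\Big)\,w-\rho^2K=\frac{q^2w}{2k^2}+\frac{\rho^2}{2w}.\qedhere
\]
\end{proof}

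The next lemma is the only place where we use that $\Sg$ encloses a region. We write $r_+:=\max\{r,0\}$.

\begin{lemma}
\label{lem:cover}
Almost every point of $\Om$ has the form $\Phi(p,q)$, with $p\in\Sg-\Sg_0$, $q\in(0,1)$ and $\jj(p,q)\geq 0$. Consequently
\begin{equation}
\label{eq:cover}
V\leq\tot{\textstyle\int_0^1\!\int_\rr W\,\jj_+\,d\alpha\,dq}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a translate $o*B_q$, with $q\in[0,1)$, lies in $\overline\Om$ and meets $\Sg$ at $p$. The two boundaries are tangent at $p$, with the same outer normal. So $p$ is singular if and only if it is a pole of $o*B_q$.

Assume that $p$ is regular, so that $o=\Phi(p,q)$. We claim that $\jj(p,q)\geq0$. Let $e^{i\bar s}+\bar\alpha T$ be the outer normal of $o*B_q$ near $p$. The difference of the second fundamental forms of the two surfaces at $p$ is a non-zero multiple of
\[
Q:=(ds-d\bar s)\otimes\theta+(d\alpha-d\bar\alpha)\otimes\omega.
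\]
This form is semidefinite, as one surface lies on one side of the other. Formulas \eqref{eq:forms} hold on both surfaces, and on the boundary of $o*B_q$ they give zero, because there the center is constant. Subtracting, we express $(\theta_\Phi,\omega_\Phi)$ at $p$ in terms of $ds-d\bar s$ and $\psi_\alpha\,(d\alpha-d\bar\alpha)$, by a matrix of determinant $\rho^2(1+q/k^2)$. Thus
\[
\theta_\Phi\wedge\omega_\Phi=\rho^2\,(1+q/k^2)\,\psi_\alpha\,(\det Q)\;\theta\wedge\omega,
\]
where the determinant is taken in the basis dual to $\theta$, $\omega$. The claim follows since $(\theta\wedge\omega)(\ptl_\ell,\ptl_\alpha)=-w\,s_\alpha/2>0$.

Now we show that $\overline\Om$ contains no translate of $B_0$. Otherwise we could move it vertically until it meets $\Sg$ at some point $p$. For $q=0$ we have $\psi=\arctan\alpha$, so $D>0$ by \eqref{eq:wK}, and $\jj=-D\rho^2/(2w)<0$. Hence $p$ is not regular. If $p$ is singular, we translate it to the origin and write both surfaces as graphs. The Hessian of the sphere vanishes at its pole, while that of $\Sg$ is indefinite by \eqref{eq:saddle}. So the surfaces cross, a contradiction.

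Take $o\in\Om$, and let $q$ be the supremum of the values $q'\in[0,1)$ for which $o*B_{q'}$ is not contained in $\Om$. By the previous paragraph and the continuity of the family, $q\in(0,1)$, and $o*B_q$ lies in $\overline\Om$ and meets $\Sg$. If it does so at a singular point, then $o$ lies on a vertical line through $\Sg_0$, and these lines form a null set. This proves the first assertion. Inequality \eqref{eq:cover} follows from the area formula and Lemma~\ref{lem:jacobian}.
\end{proof}

We now come to the property for which the bodies $B_q$ were chosen. For $q\in(0,1)$ define $a(q)\in(0,\pi)$ and $K(q)$ by
\[
q=\cos^2\big(a(q)/2\big),\qquad K(q):=-\cot a(q).
\]
The function $K(q)$ is decreasing.

\begin{lemma}
\label{lem:split}
For $q\in(0,1)$ we have
\begin{equation}
\label{eq:split}
\jj=\jj_1(\alpha,q,K)+\mu(\alpha,q)\,\Big(\la'\big(K'-K(q)\big)+\la''\big(K''-K(q)\big)\Big),
\end{equation}
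where $\mu>0$ is even in $\alpha$, and $\jj_1$ has the sign of $K-K(q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sl} and \eqref{eq:jac}, identity \eqref{eq:split} holds with $\mu:=q^2\rho\,\psi_\alpha/k^3$ and
\[
\jj_1:=-\frac D2\,\Big(\frac{q^2w}{k^2}+\frac{\rho^2}{w}\Big)+\frac{q\,\psi_\alpha}{k^2}\,\widetilde G,\qquad
\widetilde G:=G-\frac{q\rho}{k}\,\big(K-K(q)\big).
\]
By \eqref{eq:wK}, $w$, $D$ and $\widetilde G$ depend only on $(\alpha,q,K)$. We show that $-D$ and $\widetilde G$ vanish for $K=K(q)$ and increase with $K$.

Let $a=a(q)$, so that $\cos a=2q-1$. At $s=s_0-2\psi$, formula \eqref{eq:wa} gives $w=2\rho k/\sin a$ and $w_s/w=\sin\psi/\rho$. Comparing with \eqref{eq:bodynormal}, we conclude that
\begin{equation}
\label{eq:model}
s+2\psi=s_0\quad\text{and}\quad w=2\rho k/\sin a\qquad\text{when } K=K(q).
\end{equation}
Hence $D=0$ and $\widetilde G=G=0$ for this value of $K$.

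By \eqref{eq:wK}, $s_\alpha$ is a decreasing function of $K$, and so is $D$. On the other hand, as $k\geq\rho$,
\[
\frac{\ptl\widetilde G}{\ptl K}=(2q-1)\,\frac{\ptl w}{\ptl K}+\rho\,(k+\rho)\geq(2q-1)\,\frac{\ptl w}{\ptl K}+2\rho^2.
\]
This is clearly positive if $q\geq 1/2$. If $q<1/2$ it is positive because $\ptl w/\ptl K<2/u$, and $u\rho^2>1-2q$ by \eqref{eq:urho}.
\end{proof}

When $K'=K''=K$, the function $\jj$ reduces to
\[
\jj_0(\alpha,q,K):=\jj_1(\alpha,q,K)+\mu(\alpha,q)\,\big(K-K(q)\big).
\]
Its integral can be computed on the cylinders of Example~\ref{ex:cylinders}.

\begin{lemma}
\label{lem:cylinder}
For $K=-\cot a$ we have
\[
\vv(K):=\int_0^1\!\int_\rr W\,(\jj_0)_+\,d\alpha\,dq=\frac{1-a\cot a}{2}-\frac{\sin^2a}{6}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, $\jj_0>0$ exactly when $q>q_0:=\cos^2(a/2)$. The computation in Lemma~\ref{lem:jacobian} applies to the strip in Example~\ref{ex:cylinders}, where $s_0=\pi/2$ and $s_\ell=0$, so that $\jj=\jj_0$. On this strip, a change of $\ell$ moves $\Phi$ by a left translation along the $x$-axis, with speed $1/\sin a$. The volume element is $dx\,dy\,df$. Therefore $W\jj_0\sin a$ is, up to a fixed sign, the Jacobian of the plane map
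\[
(\alpha,q)\longmapsto\big(y(\Phi),f(\Phi)\big).
\]
This map extends continuously to the rectangle $[-\infty,+\infty]\times[q_0,1]$. The side $q=1$ is sent to the arc \eqref{eq:profile}. The sides $\alpha=\pm\infty$ are sent to the line $y=0$, because there $w=\rho=0$. The same holds for the side $q=q_0$, since by \eqref{eq:model}
\[
y(\Phi)=\tfrac12\,w\sin a-\rho\sin(s+\psi)=\rho k-\rho k=0.
\]
The Jacobian has constant sign inside the rectangle. So the number of preimages of almost any point is the absolute value of the winding number of the boundary curve around it. Thus $\vv(K)\sin a$ is the area between the arc and the line, which is given by \eqref{eq:ydf}.
\end{proof}

\begin{theorem}[Heintze--Karcher type inequality]
\label{th:hk}
Let $\Sg$ be a compact, connected, embedded $C^2$ surface in $\hh^1$ with $H=1$ and without isolated singular points. Then
\[
2V\leq A-\tfrac13\,\tot{\sin^2a_j}<A.
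\]
\end{theorem}

\begin{proof}
Define
\[
M(K):=\int_0^1\!\int_\rr W\mu\,\big(K-K(q)\big)_+\,d\alpha\,dq.
\]
Since $\jj_1$ has the sign of $K-K(q)$, we have $(\jj_0)_+=(\jj_1)_++\mu\,(K-K(q))_+$. In particular $M\leq\vv$ is locally bounded. From \eqref{eq:split} we get
\[
\jj_+\leq(\jj_0)_++\mu\,\Big(\la'\big(K'-K(q)\big)_++\la''\big(K''-K(q)\big)_+-\big(K-K(q)\big)_+\Big).
\]
Multiply by $W$ and integrate in $\alpha$ and $q$. The weight $W\mu$ is even in $\alpha$, and $\la'$, $\la''$ are exchanged by $\alpha\mapsto-\alpha$, so both can be replaced by $1/2$. Thus, on the $j$-th strip,
\[
\int_0^1\!\int_\rr W\,\jj_+\,d\alpha\,dq\leq\vv(K_j)+\frac{M(K_{j-1})-2M(K_j)+M(K_{j+1})}{2}.
\]
The last term cancels when we sum over the cycle of strips and integrate in $\ell$. Hence $V\leq\tot{\vv(K_j)}$ by \eqref{eq:cover}. We conclude by Lemma~\ref{lem:cylinder} and \eqref{eq:areaa}.
\end{proof}

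\section{\textbf{The Alexandrov theorem in $\hh^1$}}
\label{sec:alexandrov}

We can now prove our main result.

\begin{theorem}[Alexandrov theorem without orthogonality]
\label{th:alexandrov}
Let $\Sg$ be a compact, connected, embedded $C^2$ surface in $\hh^1$ whose mean curvature $H$ with respect to the inner normal is constant on $\Sg-\Sg_0$. Then $H>0$ and $\Sg$ is congruent with the sphere $\sph_H$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sign} we have $H>0$, and we may assume $H=1$. If $\Sg$ had no isolated singular point, Theorem~\ref{th:minkowski} would give $A=2V$, while Theorem~\ref{th:hk} would give $A>2V$. So $\Sg$ has an isolated singular point, and Theorem~\ref{th:known}~(iii) finishes the proof.
\end{proof}

The $C^2$ regularity across the singular curves enters through the fact that the two limits of $\nuh$ are opposite. The following example shows that it cannot be dispensed with.

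\begin{example}[Embedded tori of class $C^{1,1}$]
\label{ex:tori}
Let $\Ga$ be a smooth embedded closed horizontal curve, for instance the lift of a symmetric figure eight. We replace it by its image under a dilation of large factor $R$. As $R\to\infty$, the arcs of $\Ga$ of any fixed length converge smoothly and uniformly, up to left translations and rotations about the $t$-axis, to a segment of the $x$-axis.

The singular lines of $\mathcal{C}_{\pi/2}$ differ by a vertical translation of length $\pi/4$. From each point $p$ of the lower line, two characteristic curves go to the upper line. They are arcs of meridians of $p*\sph_1$. The upper line crosses this sphere transversally at their endpoints, since it is horizontal and not tangent to the meridians. By the implicit function theorem, for $R$ large there are two smooth closed strips of the form \eqref{eq:F} which join $\Ga$ to its vertical translate by $\pi/4$. Locally they are close, with their derivatives, to the two halves of a copy of $\mathcal{C}_{\pi/2}$.

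The boundary curves of these strips are horizontal, so $w$ vanishes on them, and it has no other zeros on the strips. Hence the strips have horizontal tangent planes along their common boundary, and their projections lie on opposite sides of it. Their union is a piecewise smooth $C^1$ torus, thus of class $C^{1,1}$, with $H=1$ outside two singular curves.

This torus is embedded when $R$ is large. Indeed, the Carnot--Carath\'eodory distance between two points of $\Ga$ is comparable to their distance along $\Ga$, with constants independent of $R$. So two characteristic curves can meet only if they start on an arc of $\Ga$ of bounded length. Along such an arc the torus is $C^1$ close to an embedded cylinder.
\end{example}

\end{document}
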